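\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title[Constructibility and linear variation by translating fibers]
{A short proof of constructibility and linear variation for momentum maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Mol's theorem that a proper momentum map of a compact
Lie group action is equivariantly locally trivial over the strata of an integral
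affine stratification of its transverse image. We build the trivializations
first, as flows dual to invariant one-forms, and read off the stratification from
them. This takes the slice theorem for compact group actions, but no symplectic
normal form and no stratification theory. The same one-forms give the linear
variation of the symplectic class of singular reduced spaces, with an explicit
slope.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A proper submersion is a fiber bundle. For a proper map with critical points one
can at best hope to cut the image into manifolds over each of which the map is a
bundle. Mol \cite{Mol2} proved that momentum maps admit such a decomposition, that
it can be described by isotropy groups alone, and that the Duistermaat--Heckman
theorem holds along each of its pieces. The purpose of this paper is to give
simpler proofs of these results. We state them here for connected groups and
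treat disconnected ones in \S\ref{sec:disconnected}.

Let $G$ be a compact connected Lie group and $J:(S,\omega)\to\g^*$ a Hamiltonian
$G$-space such that $J$ is proper as a map to $\Delta:=J(S)$. Choose a maximal
torus $T$, with character lattice $\Lambda_T^*$, and a closed Weyl chamber
$\ft^*_+\subset\ft^*\subset\g^*$. Put $\Delta_+:=\Delta\cap\ft^*_+$. We write
$\cL_x$ for the coadjoint orbit of $x$, and $G_x$, $G_p$ for the isotropy groups
of $x\in\g^*$ and $p\in S$, with Lie algebras $\g_x$, $\g_p$. For $x\in\Delta$ set
\begin{equation}\label{eq:D}
D_x:=\bigcap_{p\in J^{-1}(x)}(\g_p^0)^{G_x},
\end{equation}
where $(\g_p^0)^{G_x}$ consists of the $G_x$-fixed elements of $\g_x^*$ that
vanish on $\g_p$. For $x\in\Delta_+$ this is a subspace of $\ft^*$ (see
\S\ref{sec:background}).

\begin{Thm}[Constructibility, \cite{Mol2}]\label{thm:main}
There is exactly one stratification of $\Delta_+$ by affine submanifolds of
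$\ft^*$ such that the stratum through any point $x$ has tangent space $D_x$ at
$x$. Every stratum $\sigma_+$ is integral affine in $(\ft^*,\Lambda_T^*)$ and lies
in an open face of $\ft^*_+$. Over $\sigma:=G\cdot\sigma_+$, the map
$J:J^{-1}(\sigma)\to\sigma$ is $G$-equivariantly locally trivial, in the sense of
Theorem \ref{thm:triv}.
\end{Thm}

In particular, the reduced spaces $\underline{S}_x:=J^{-1}(\cL_x)/G$ form a
topological fiber bundle over each stratum. Their cohomology groups therefore
carry a flat connection, the Gauss--Manin connection. By Sjamaar's de Rham theorem
\cite{Sj}, the reduced symplectic form has a class
$\varpi_x\in H^2(\underline{S}_x)$ even when $\underline{S}_x$ is singular.

\begin{Thm}[Linear variation, \cite{Mol2}]\label{thm:linear}
Let $C$ be a convex open subset of a stratum $\sigma_+$, and identify the spaces
$H^2(\underline{S}_x)$, $x\in C$, by the Gauss--Manin connection. Then $\varpi_x$
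is an affine function of $x\in C$.
\end{Thm}

The proof of Theorem \ref{thm:main} in \cite{Mol2} begins with the canonical
Hamiltonian stratification of $S/G$ from \cite{Mol1}. The images of its strata are
computed with the Marle--Guillemin--Sternberg normal form and are intersected to
give a partition of $\Delta_+$. Local finiteness and the frontier condition for
the strata come from the theory of Whitney stratifications. Vector fields on a
stratum are then lifted, again with the normal form, and their flows are shown to
preserve the singular set $J^{-1}(\sigma)$. For Theorem \ref{thm:linear}, a theory
of smooth singular chains on reduced spaces is developed in order to
differentiate $\varpi$.

We proceed in the opposite order. Suppose for the moment that $G$ is a torus, so
that $D_x$ is the common annihilator of the isotropy algebras along $J^{-1}(x)$.
For $\beta\in D_x$ there is an invariant one-form $\theta_\beta$ near $J^{-1}(x)$
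with $\theta_\beta(\xi_S)=\langle\beta,\xi\rangle$. The flow of its symplectic
dual translates $J$ by $t\beta$ on a \emph{whole neighbourhood} of the fiber, and
so over all nearby values at once. This gives local triviality, and it also shows
that $y\mapsto D_y$ is invariant near $x$ under translation along $D_x$. Combined
with the elementary fact that $D_y$ contains $D_x$ and $y-x$, it shows that the
components of the level sets of $\dim D_y$ form the required stratification.
Finally, Cartan's formula shows that $\varpi$ has slope $-[\dd\theta_\beta]$. For
general $G$ the same argument runs in a symplectic cross-section.

Several of these ingredients have precedents. At a regular value of a torus
momentum map the $\theta_\beta$ are the components of a connection form, and our
computation of the slope is that of Duistermaat and Heckman \cite{DH}. In the
language of Ginzburg, Guillemin and Karshon \cite{GGK}, the existence of
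$\theta_\beta$ says that the constant abstract moment map $\beta$ is exact; for
tori they prove a much more general exactness criterion. Trivializing by flows of
invariant lifts, patched from local ones, is Ehresmann's method and is used in
\cite{Mol2}, where the contraction of $\omega$ with a lift also appears in the
proof of linear variation. Our induction over links in \S\ref{sec:affine} follows
the classical argument that a compact locally conical set is a finite union of
simplices \cite[Chapter 2]{RS}.

\medskip
\noindent\textbf{\underline{Outline:}} Theorem \ref{thm:main} is proved in
\S\ref{sec:constr}. We give a criterion for affine stratifications in
\S\ref{sec:affine}, verify it in \S\ref{sec:strat}, and write down the
trivializations in \S\ref{sec:triv}. Theorem \ref{thm:linear} is proved in
\S\ref{sec:linear}, and \S\ref{sec:disconnected} removes the assumption that $G$
is connected. No result of \cite{Mol1,Mol2} is used.

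\medskip
\noindent\textbf{\underline{Conventions:}} Momentum maps are equivariant and
satisfy $\iota_{\xi_S}\omega=\dd\langle J,\xi\rangle$. A \emph{stratification} is
a locally finite partition into connected, locally closed manifolds, such that the
closure of each stratum is the union of that stratum and strata of smaller
dimension. An \emph{affine submanifold} of a vector space is a subset that
coincides with an affine subspace near each of its points. In $\ft^*$ it is
\emph{integral} if its tangent spaces are rational, that is, spanned by elements
of $\Lambda_T^*$. Cohomology has real coefficients.

\section{Constructibility}\label{sec:constr}

\subsection{A criterion for affine stratifications}\label{sec:affine}

\begin{prop}\label{prop:criterion}
Let $X$ be a subset of a Euclidean vector space $V$, with a linear subspace
$D_x\subset V$ given for each $x\in X$. Suppose that each $x\in X$ is the center
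of an open ball $B$ such that $X\cap B$ is closed in $B$ and, for all
$y\in X\cap B$:
\begin{itemize}
\item[(A)] $D_x+\R(y-x)\subset D_y$;
\item[(B)] if $\beta\in D_x$ and $y+\beta\in B$, then $y+\beta\in X$ and
$D_{y+\beta}=D_y$.
\end{itemize}
Then the connected components of the level sets of $x\mapsto\dim D_x$ form a
stratification of $X$ by affine submanifolds, with tangent space $D_x$ at each
point $x$.
\end{prop}

\begin{proof}
Call these components strata. Fix $x$ and its ball $B$, of radius $r$. By (A), and
by (B) with $y=x$,
\begin{equation}\label{eq:level}
\{y\in X\cap B\mid \dim D_y\leq\dim D_x\}=(x+D_x)\cap B,
\end{equation}
and $D_y=D_x$ on this set. So the stratum of $x$ meets $B$ exactly in
$(x+D_x)\cap B$. Hence the strata are affine submanifolds with the stated tangent
spaces. Note also that the points $y$ and $y+\beta$ in (B) lie in the same
stratum, since (B) applies along the whole segment between them.

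\emph{Frontier condition.} Let $\sigma\neq\tau$ be strata and
$x\in\sigma\cap\overline{\tau}$. Then $\dim\tau>\dim\sigma$ by \eqref{eq:level}.
If $y_n\in\tau$ converge to $x$ and $x+\beta\in\sigma\cap B$, then
$y_n+\beta\in\tau$ for large $n$, so $x+\beta\in\overline{\tau}$. Thus
$\sigma\cap\overline{\tau}$ is open and closed in $\sigma$, and equals $\sigma$.

\emph{Local finiteness.} Let $R$ be a radius of $B$, without its endpoints. If
$z\in R\cap X$, then $R$ is parallel to $D_z$ by (A), so the stratum of $z$
contains a neighbourhood of $z$ in $R$. The strata therefore meet $R$ in disjoint
open sets, whose union $R\cap X$ is closed in $R$. Hence a radius that meets $X$
lies in a single stratum.

We now show that the partition is locally finite at $x$, by descending induction
on $\dim D_x$. The set
\[
L:=\{y\in X\mid y-x\perp D_x,\ |y-x|=r/2\}
\]
is compact, and it is empty if $D_x=V$. By \eqref{eq:level} we have
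$\dim D_y>\dim D_x$ for all $y\in L$, so by induction only finitely many strata
meet $L$. Translating along $D_x$, we see that any stratum meeting $B$ meets
$(x+D_x^\perp)\cap B$. It then contains either $x$ or a radius passing through
$L$. So only finitely many strata meet $B$.
\end{proof}

\begin{rem}\label{rem:unique}
Two partitions of a set into connected affine submanifolds are equal if they have
the same tangent space at every point. Indeed, their members through a point agree
near that point. So the members of either partition cut each member of the other
into disjoint open sets, and connectedness applies.
\end{rem}

\subsection{The stratification of the momentum map image}\label{sec:strat}
In \S\S\ref{sec:background}--\ref{sec:translate} the compact group $G$ need not be
connected.

\subsubsection{Background on compact group actions}\label{sec:background}
For the standard facts on compact groups used below, see \cite{DK}. We identify
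$\g^*$ with $\g$ by an invariant inner product, which turns $\ft^*$ and $\g_x^*$
into $\ft$ and $\g_x$. A vector fixed by $G_x$ commutes with $x$, and hence lies
in $\g_x$. So \eqref{eq:D} reads
\[
D_x=\{\beta\in\g^{G_x}\mid \beta\perp\g_p\text{ for all }p\in J^{-1}(x)\}.
\]
Clearly $D_{gx}=gD_x$, and $D_x\subset\g^T=\ft$ when $x\in\ft$.

The slice theorem says that if a compact group $K$ acts on a manifold, then the
orbit of any point $p$ has an open neighbourhood equivariantly diffeomorphic to
$K\times_{K_p}N$, with $p=[1,0]$. Here $N$ is any sufficiently small ball about
the origin in the normal space to the orbit. We call this neighbourhood a
\emph{tube} centered at $p$.

Fix $x\in\Delta$ and put $K:=G_x$. The normal space to $\cL_x$ at $x$ is
$\fk=\g_x$. So for a small open ball $B\subset\fk$ centered at $x$, the action
identifies $G\times_KB$ with the open subset $G\cdot B$ of $\g$. Put
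$Y:=J^{-1}(B)$. Then
\begin{equation}\label{eq:isotropy}
G_y=K_y\quad(y\in B),\qquad G_q=K_q\quad(q\in Y).
\end{equation}

\subsubsection{The symplectic cross-section}
The next lemma is due to Guillemin and Sternberg \cite{GS}. We include its proof.

\begin{lemma}\label{lem:cross}
$Y$ is a $K$-invariant symplectic submanifold of $S$ with momentum map
$J:Y\to\fk$, and the action identifies $G\times_KY$ with the open subset
$J^{-1}(G\cdot B)$ of $S$.
\end{lemma}

\begin{proof}
The composite $J^{-1}(G\cdot B)\to G\cdot B\to G/K$ is equivariant, hence a
submersion, and $Y$ is its fiber over the base point. This gives everything except
the nondegeneracy of $\omega|_Y$. Let $q\in Y$, $y=J(q)$ and $\fm=\fk^\perp$. Then
$T_qY=\dd J_q^{-1}(\fk)$ is the symplectic orthogonal of
$\{\xi_S(q)\mid\xi\in\fm\}$. The form
$\omega_q(\xi_S,\eta_S)=\langle[\eta,y],\xi\rangle$ is nondegenerate on $\fm$,
because $\mathrm{ad}_y$ preserves $\fm$ and has kernel $\g_y\subset\fk$. So both
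subspaces are symplectic.
\end{proof}

\subsubsection{Translating the fibers}\label{sec:translate}
The following proposition is the main step.

\begin{prop}\label{prop:key}
If $B$ is small enough, then:
\begin{itemize}
\item[(a)] $J:Y\to B$ is proper;
\item[(b)] $J(q)-x\perp\g_q$ for all $q\in Y$;
\item[(c)] there are $K$-invariant one-forms $\theta_\beta$ on $Y$, depending
linearly on $\beta\in D_x$, such that
$\theta_\beta(\xi_Y)=\langle\beta,\xi\rangle$ for all $\xi\in\fk$.
\end{itemize}
\end{prop}

\begin{proof}
Start with any cross-section $Y'=J^{-1}(B')$ as above. Cover the compact fiber
$J^{-1}(x)$ by finitely many relatively compact tubes for the $K$-action on $Y'$,
centered at points of this fiber, and let $U$ be their union. Then
$Y=J^{-1}(B)\subset U$ for small $B$. For otherwise there are
$q_n\in Y'\setminus U$ with $J(q_n)\to x$. The set $\{x,J(q_1),J(q_2),\dots\}$ is
compact in $\Delta$, so a subsequence of $(q_n)$ converges to a point of
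$J^{-1}(x)\subset U$, which is impossible. Since $U$ is relatively compact, (a)
follows.

For (b), write $q=[k,w]$ in one of the tubes. The path $q_t=[k,tw]$,
$0\leq t\leq1$, is fixed by $K_q=G_q$. So for $\xi\in\g_q$ the form
$\dd\langle J,\xi\rangle=\iota_{\xi_S}\omega$ vanishes along it. Hence
$\langle J(q),\xi\rangle=\langle J(q_0),\xi\rangle$, and $J(q_0)=kx=x$.

For (c), consider one of the tubes, with center $p$, and let $H=K_p$. A vector
$\beta\in D_x$ is fixed by $K$ and orthogonal to $\h$. It therefore defines a
$K$-invariant one-form on $K/H$, whose value on $\xi_{K/H}$ at $kH$ is
$\langle\beta,\mathrm{Ad}_k^{-1}\xi\rangle=\langle\beta,\xi\rangle$. Pull this
form back along the projection of the tube to $K/H$. Patching these pull-backs
with an invariant partition of unity on $U$, the same for all $\beta$, gives
$\theta_\beta$.
\end{proof}

From now on $B$ is such a ball. For $\beta\in D_x$, define a vector field
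$v_\beta$ on $Y$ and an open set $Y_\beta\subset Y$ by
\[
\iota_{v_\beta}\omega=-\theta_\beta,\qquad
Y_\beta:=\{q\in Y\mid J(q)+\beta\in B\}.
\]

\begin{cor}\label{cor:flow}
The time-one flow of $v_\beta$ is a $K$-equivariant diffeomorphism
$\psi_\beta:Y_\beta\to Y_{-\beta}$ with inverse $\psi_{-\beta}$, and
\[
J\circ\psi_\beta=J+\beta.
\]
Moreover $\psi_0=\mathrm{id}$, and $\psi_\beta(q)$ is smooth in $(q,\beta)$.
\end{cor}

\begin{proof}
For $\xi\in\fk$ we have
$\langle\dd J(v_\beta),\xi\rangle=\omega(\xi_Y,v_\beta)=\theta_\beta(\xi_Y)
=\langle\beta,\xi\rangle$, so $\dd J(v_\beta)=\beta$. The integral curve starting
at $q$ thus lies over the line $J(q)+t\beta$. If $q\in Y_\beta$, the segment
$0\leq t\leq 1$ of this line lies in $B$ and has compact preimage, so the curve
exists up to time one. The remaining claims hold because $v_\beta$ is
$K$-invariant and linear in $\beta$.
\end{proof}

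\begin{cor}\label{cor:AB}
The set $\Delta\cap B$ is closed in $B$, and conditions {\rm(A)} and {\rm(B)}
hold, with $X=\Delta$, for all $y\in\Delta\cap B$. In {\rm(B)} one also has
$G_{y+\beta}=G_y$.
\end{cor}

\begin{proof}
Closedness follows from Proposition \ref{prop:key}(a). The group $G_y=K_y$ fixes
$y-x$ and each $\beta\in D_x$. If $q\in J^{-1}(y)$ and $\xi\in\g_q\subset\fk$,
then $\langle y-x,\xi\rangle=0$ by Proposition \ref{prop:key}(b), and
$\langle\beta,\xi\rangle=\theta_\beta(\xi_Y(q))=0$. This is (A).

In (B) we have $G_{y+\beta}=K_{y+\beta}=K_y=G_y$, because $K$ fixes $\beta$. The
map $\psi_\beta$ is a bijection from $J^{-1}(y)$ to $J^{-1}(y+\beta)$, and it
preserves isotropy groups by \eqref{eq:isotropy}. Hence $y+\beta\in\Delta$ and
$D_{y+\beta}=D_y$.
\end{proof}

\subsubsection{Construction of the stratification}\label{sec:construction}

\begin{proof}[Proof of Theorem \ref{thm:main}, apart from local triviality]
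By Corollary \ref{cor:AB}, Proposition \ref{prop:criterion} applies to $V=\ft$ and
$X=\Delta\cap\ft$, with the balls $B\cap\ft$. By the same corollary, $G_y$ is
locally constant, hence constant, along each stratum. Since $G_y$ determines which
roots vanish at $y$, each root is either identically zero or of constant sign on a
stratum. So a stratum that meets $\ft^*_+$ lies in an open face of $\ft^*_+$, and
these strata form a stratification of $\Delta_+$. It is unique by Remark
\ref{rem:unique}.

It remains to see that $D_x$ is rational for $x\in\Delta_+$. The group $K=G_x$ is
compact and connected, and contains $T$. For a closed subgroup $H\subset K$, the
quotient $K/([K,K]H)$ is a torus, and the dual of its Lie algebra is
$([\fk,\fk]+\h)^0=(\h^0)^K$. This space is therefore spanned by differentials of
characters of $K$. These restrict to characters of $T$, so $(\h^0)^K$ is rational.
Now take $H=G_p$, and use that intersections of rational subspaces are rational.
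\end{proof}

\subsection{Local triviality}\label{sec:triv}
The following statement completes Theorem \ref{thm:main}. In it, $q_+$ sends a
point of $\g^*$ to the point of $\ft^*_+$ on its orbit, and $G$ acts trivially on
the factor $W_+$.

\begin{thm}\label{thm:triv}
For each stratum $\sigma_+$, the set $\sigma=G\cdot\sigma_+$ is a submanifold of
$\g^*$. Each $x\in\sigma_+$ has an open neighbourhood $W_+$ in $\sigma_+$, with
$W:=G\cdot W_+$ open in $\sigma$, for which there are a $G$-equivariant
homeomorphism and a $G$-equivariant diffeomorphism
\[
\Phi:J^{-1}(W)\to J^{-1}(\cL_x)\times W_+,\qquad \varphi:W\to\cL_x\times W_+,
\]
such that
\[
(J\times\mathrm{id})\circ\Phi=\varphi\circ J,\qquad
\mathrm{pr}_2\circ\varphi=q_+,\qquad
\Phi(p)=(p,x)\ \text{ for }p\in J^{-1}(\cL_x).
\]
Moreover, $\Phi$ is the restriction of a smooth equivariant map from an open
subset of $S$ to $S\times W_+$, and $\Phi^{-1}$ is the restriction of a smooth
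equivariant map from an open subset of $S\times W_+$ to $S$.
\end{thm}

\begin{proof}
Take $K$, $B$, $Y$ and $\psi_\beta$ as above, and put $W_+:=(x+D_x)\cap B$. By
Corollary \ref{cor:AB}, equation \eqref{eq:level} holds for $X=\Delta$. Since
$\dim D_y$ is constant on $\sigma$, this gives $\sigma\cap B=W_+\subset\sigma_+$.
Hence $W=\sigma\cap(G\cdot B)$. As $K$ fixes $W_+$ pointwise, the identification
$G\times_KB\cong G\cdot B$ restricts to $G/K\times W_+\cong W$. So $\sigma$ is a
submanifold, and $\varphi(gy):=(gx,y)$, for $y\in W_+$, is an equivariant
diffeomorphism.

For $q\in Y$ let $b(q)$ be the orthogonal projection of $J(q)-x$ to $D_x$. The
function $b$ is smooth and $K$-invariant, and both $x+b(q)$ and $J(q)-b(q)$ lie in
$B$. By Lemma \ref{lem:cross} and Corollary \ref{cor:flow}, the formulas
\begin{align*}
\Phi(gq)&:=\big(g\,\psi_{-b(q)}(q),\ x+b(q)\big) &&(q\in Y),\\
\Psi(gq,\,x+\beta)&:=g\,\psi_\beta(q) &&(x+\beta\in W_+,\ q\in Y_\beta)
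\end{align*}
define smooth equivariant maps on open neighbourhoods of $J^{-1}(W)$ in $S$ and of
$J^{-1}(\cL_x)\times W_+$ in $S\times W_+$, respectively. If $J(q)\in W_+$, then
$b(q)=J(q)-x$, so $\psi_{-b(q)}(q)\in J^{-1}(x)$. If $J(q)=x$, then
$J(\psi_\beta(q))=x+\beta$. Thus $\Phi$ and $\Psi$ restrict to mutually inverse
maps between $J^{-1}(W)$ and $J^{-1}(\cL_x)\times W_+$, and the three identities
follow from the formulas.
\end{proof}

\section{Linear variation}\label{sec:linear}

\subsection{Sjamaar's de Rham model}
We recall how $\varpi_x$ is defined. Let a compact group $K$ act in a Hamiltonian
fashion on $M$, and let $Z$ be the preimage of a coadjoint orbit under the
momentum map. The spaces $Z$ and $Z/K$ are stratified by orbit types \cite{SL},
and the union of the open strata is called the principal part. A \emph{form} on an
open set $O\subset Z/K$ is a form on the principal part of $O$ whose pull-back to
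$Z$ is the restriction of a smooth form defined near the preimage of $O$ in $M$.
The reduced symplectic form is a closed form in this sense.

\begin{thm}[Sjamaar {\cite[\S5 and Addendum]{Sj}}]\label{thm:sjamaar}
The sheaves of forms on $Z/K$ are an acyclic resolution of the constant sheaf
$\R$. In particular, closed forms have classes in $H^\bullet(Z/K)$.
\end{thm}

Two things follow from the definitions. First, a basic (that is, invariant and
horizontal) form on an invariant neighbourhood of $Z$ induces a form on $Z/K$,
compatibly with $\dd$. Second, an equivariant diffeomorphism between
neighbourhoods of two such sets $Z$ and $Z'$, carrying $Z$ onto $Z'$, induces an
isomorphism of resolutions. So pulling back forms along it computes the map on
cohomology induced by the homeomorphism $Z/K\to Z'/K$.

\subsection{The linear variation theorem}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
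A locally affine map on a convex open set is affine. So it suffices to work on a
neighbourhood $W_+=(x+D_x)\cap B$ as in \S\ref{sec:triv}.

For $y\in W_+$ we have $G_y=K$. Thus $\underline{S}_y=J^{-1}(y)/K$ is also the
reduced space of the Hamiltonian $K$-space $Y$ at the one-point orbit $y$, with
the same strata and the same reduced form. Restricting forms from $S$ to $Y$
includes the resolution defined by $S$ into the one defined by $Y$. Hence
$\varpi_y$ is the class of the form induced by $\omega|_Y$.

Let $x+\beta\in W_+$. The homeomorphisms
$\underline{\psi}_\beta:\underline{S}_x\to\underline{S}_{x+\beta}$ induced by
$\psi_\beta$ make up a trivialization over $W_+$, by the proof of Theorem
\ref{thm:triv}. So $\underline{\psi}_\beta^*$ is the Gauss--Manin transport from
$x+\beta$ to $x$. The Lie derivative of $\omega$ along $v_\beta$ is
$-\dd\theta_\beta$, and the time-$t$ flow of $v_\beta$ is $\psi_{t\beta}$.
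Therefore, on $Y_\beta$,
\[
\psi_\beta^*\omega=\omega-\dd\theta_\beta-\dd\gamma_\beta,\qquad
\gamma_\beta:=\int_0^1\big(\psi_{t\beta}^*\theta_\beta-\theta_\beta\big)\,\dd t.
\]
The invariant forms $\theta_\beta$ and $\psi_{t\beta}^*\theta_\beta$ both take the
constant value $\langle\beta,\xi\rangle$ on $\xi_Y$. It follows that
$\gamma_\beta$ is basic. So is $\dd\theta_\beta$, because
$\iota_{\xi_Y}\dd\theta_\beta=-\dd(\theta_\beta(\xi_Y))=0$. Passing to classes on
$\underline{S}_x$, we get
\[
\underline{\psi}_\beta^*\,\varpi_{x+\beta}=\varpi_x-[\dd\theta_\beta],
\]
and $[\dd\theta_\beta]$ is linear in $\beta$.
\end{proof}

\section{Beyond connected groups}\label{sec:disconnected}

Now let $G$ be any compact Lie group, with $J$ still proper as a map to $\Delta$.
The chamber is replaced by the orbit space. Let $\pi:\g\to\g/G$ be the projection,
and recall that $\g/G=\ft/\mathbb{W}$, where $\mathbb{W}=N_G(T)/T$ is a finite
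group preserving $\Lambda_T^*$. For $x\in\ft$, with $K$ and $B$ as in
\S\ref{sec:background}, $\pi$ maps $B\cap\g^K\subset\ft$ homeomorphically onto a
neighbourhood of $\pi(x)$ in its orbit type stratum. These charts, with the
lattices $\Lambda_T^*\cap\g^K$, define the integral affine structures on the orbit
type strata of $\g/G$.

\begin{thm}[\cite{Mol2}]
The set $\pi(\Delta)$ has exactly one stratification by affine submanifolds of the
orbit type strata of $\g/G$ whose tangent space at $\pi(x)$, in the chart at $x$,
is $D_x$ for all $x\in\Delta\cap\ft$. Its strata are integral affine. Theorem
\ref{thm:triv} holds over each of them, with $\pi$ in place of $q_+$, and $\varpi$
is locally an affine function on each of them.
\end{thm}

\begin{proof}
As in \S\ref{sec:construction}, we obtain a stratification of $\Delta\cap\ft$
along whose strata $G_y$ is constant. Since $D_{gx}=gD_x$, the group $\mathbb{W}$
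permutes the strata, so their images partition $\pi(\Delta)$. By \eqref{eq:level}
for $X=\Delta$, the image through $\pi(x)$ meets the open set $\pi(B)$ exactly in
$\pi(W_+)$, where $W_+=(x+D_x)\cap B\subset B\cap\g^K$. So the images are
connected affine submanifolds of the orbit type strata, with the stated tangent
spaces. Local finiteness and the frontier condition descend because
$\Delta\cap\ft\to\pi(\Delta)$ is the quotient by a finite group, hence open and
closed. Uniqueness follows as in Remark \ref{rem:unique}.

Let $K^0$ be the identity component of $K=G_x$. By conjugacy of maximal tori,
$K=K^0N_K(T)$, so
\[
D_x=\ft^{N_K(T)}\cap\bigcap_{p\in J^{-1}(x)}(\g_p^0)^{K^0}.
\]
The first space is rational, being the fixed space of a group of automorphisms of
the lattice. The others are rational by the argument in \S\ref{sec:construction},
applied to $K^0$. Finally, the proofs of Theorems \ref{thm:triv} and
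\ref{thm:linear} do not use that $G$ is connected, and they apply as written after
identifying $W_+$ with $\pi(W_+)$.
\end{proof}

In \cite[\S3.2]{Mol2} the results for compact groups are transferred to actions of
proper quasi-symplectic groupoids by linearization and Morita equivalence. That
step is independent of how the group case is proved, and we do not revisit it.

\end{document}
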